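\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\fh{\mathfrak{h}}
\newcommand\sN{\mathsf{N}}
\newcommand\sB{\mathsf{B}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand{\HS}{\mathrm{H.S.}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The classification of Toeplitz CAR flows}
\author{Claude}
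\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all Toeplitz CAR flows up to cocycle conjugacy. Two of them are cocycle conjugate if and only if their symbols have the same matrix size and, in self-dual form, differ by a square integrable function up to a constant Bogoliubov transformation. Nothing is assumed of the symbols beyond admissibility. The main step is to show that the product system of such a flow determines its grading and its Fermi fields up to an automorphism.
\end{abstract}

\maketitle

\section{Introduction}
Arveson's theory \cite{Arv} identifies the classification of $E_0$-semigroups up to cocycle conjugacy with the classification of product systems. In the type I case the answer is a single number, the index, which is computed from the units. A product system of type III has no units, and it is hard to decide when two such systems are isomorphic.

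The first $E_0$-semigroup of type III was obtained by Powers \cite{Po} from a quasi-free representation of the CAR algebra. Tsirelson \cite{T} later found a continuum of examples by probabilistic means; see \cite{BS}, \cite{IS1} and the survey \cite{I} for the development of his construction. In the general form given to it in \cite[Chapter 13]{Arv}, Powers' construction attaches an $E_0$-semigroup $\alpha^\Phi$, called a \textit{Toeplitz CAR flow}, to each projection $\Phi\in L^\infty(\R)\otimes M_N(\C)$ whose Hankel operator is Hilbert-Schmidt. Such a symbol $\Phi$ is called \textit{admissible}.

The closest earlier work is that of Izumi and Srinivasan \cite{IS}. They proved that $\alpha^\Phi$ is of type I if $\Phi$ is a square integrable perturbation of a constant projection, and of type III otherwise. They showed that a square integrable perturbation of the symbol never changes the cocycle conjugacy class. Using type I factorizations, they also distinguished the members of a one-parameter family containing Powers' example. The invariant computed for this last purpose measures the order of decay of the oscillation of $\Phi$ at infinity. It does not detect the amplitude of the oscillation, or the size $N$ of the matrices. Margetts and Srinivasan subsequently used this family to construct examples on the hyperfinite II$_\infty$ factor \cite{MS1}, and proved that the rank is an invariant for CAR flows on type III \textit{factors} \cite{MS2}.

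In this paper we determine exactly when two Toeplitz CAR flows are cocycle conjugate. Put
\begin{equation}\label{double}
\tilde\Phi(p)=\Phi(p)\oplus\big(1-\overline{\Phi(-p)}\big)\in M_{2N}(\C),
\end{equation}
where the bar is entrywise complex conjugation. Theorem \ref{main} says that $\alpha^\Phi$ and $\alpha^\Psi$ are cocycle conjugate if and only if $\Phi$ and $\Psi$ have the same size and
$$\int_\R\tr\big(|\tilde\Psi(p)-Q^*\tilde\Phi(p)Q|^2\big)dp<\infty$$
for a constant unitary matrix of the form $Q=\left(\begin{smallmatrix}u&\bar v\\ v&\bar u\end{smallmatrix}\right)$. Sufficiency is a mild extension of the perturbation theorem \cite[Theorem 3.3]{IS}. The new assertion is necessity.

The Fermi fields are additive cocycles of the product system, twisted by its grading. A short argument shows that an isomorphism respecting the gradings acts on the fields by a constant matrix. The difficulty is that an isomorphism need not respect the gradings, even in the type I case. We therefore have to compare two gradings $R$ and $R'$ of one product system. We regard $U=R'R$ as a stochastic process with values in the circle, and prove a fourth moment estimate which shows that $U^2$ has continuous paths. A fourth root of $U^2$, taken along these paths, conjugates $R'$ to $R$.

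Additive cocycles and sums over fine partitions are established tools in this subject; see \cite{T}, \cite{BS} and \cite{IS1}. For type I systems, the idea of undoing an involution by half of a displacement appears in the proof of \cite[Lemma 3.5]{IS}, where it rests on Arveson's description of the gauge group. No such description is available to us, and the estimates of Section \ref{estimates} take its place.

\section{Preliminaries}\label{pre}
Inner products are linear in the first variable. We write $\|\cdot\|_\HS$ and $\|\cdot\|_{\tr}$ for the Hilbert-Schmidt and trace norms, and $\{X,Y\}=XY+YX$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit $t\to+0$. Results of \cite{IS} are numbered as in its arXiv version.

\subsection{Product systems}
The product system of an $E_0$-semigroup $\alpha$ of $B(H)$ consists of the Hilbert spaces
$$E(t)=\{X\in B(H);\ \alpha_t(Y)X=XY\text{ for all }Y\in B(H)\}.$$
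Multiplication of operators identifies $E(s)\otimes E(t)$ with $E(s+t)$, and left multiplication identifies $\alpha_t(B(H))'$ with $B(E(t))$. An isomorphism of product systems is a family of unitaries $\sigma_t:E(t)\to E'(t)$ with $\sigma_{s+t}=\sigma_s\otimes\sigma_t$. Two $E_0$-semigroups are cocycle conjugate exactly when their product systems are isomorphic (see \cite{Arv}, and \cite{L} for the question of measurability). We call an automorphism $U$ \textit{continuous} if $U_t\otimes1$ converges strongly to $1$ on $E(1)$ as $t\to+0$.

The following criterion is \cite[Corollary 7.7]{L}, as recalled in \cite[Theorem 2.4]{IS}, after a change of the unit of time.

\begin{theorem}[Liebscher]\label{Liebscher}
Let $E$ and $E'$ be product systems, and let $a>0$. If an isomorphism of $B(E(a))$ onto $B(E'(a))$ carries $B(E(t))\otimes1$ onto $B(E'(t))\otimes1$ for every $0<t<a$, then $E$ and $E'$ are isomorphic.
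\end{theorem}

\subsection{The self-dual CAR algebra}
We use Araki's formalism \cite{Ara}. Let $\cK$ be a Hilbert space with a conjugation $\Gamma$. A representation of the CAR over $\cK$ is a linear map $\psi$ from $\cK$ to the bounded operators on a Hilbert space such that
$$\psi(f)^*=\psi(\Gamma f),\qquad \{\psi(f),\psi(g)^*\}=\inpr{f}{g}1.$$
It satisfies $\|\psi(f)\|\le\|f\|$. A \textit{basis projection} is a projection $P$ with $\Gamma P\Gamma=1-P$. Its Fock representation acts irreducibly on the antisymmetric Fock space over $P\cK$, with $\psi(f)$ the creation operator for $f\in P\cK$. We need two standard facts.

\begin{theorem}\label{standard}
\begin{itemize}
\item[(i)] The Fock representations of two basis projections are unitarily equivalent if and only if the difference of the projections is Hilbert-Schmidt.
\item[(ii)] Let $\psi$ be a Fock representation, and let $\cK_0\subset\cK$ be a closed $\Gamma$-invariant subspace. An operator commuting with $\psi(\cK_0)$ and with the parity operator belongs to $\psi(\cK_0^\perp)''$.
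\end{itemize}
\end{theorem}

Part (i) is the Shale--Stinespring theorem \cite{SS}, \cite{Ara}. Part (ii) is the even part of twisted duality \cite[Theorem 2.4]{F}, \cite{BJL}.

\subsection{Toeplitz CAR flows and their fields}
Let $\Phi\in L^\infty(\R)\otimes M_N(\C)$ be admissible. We denote by $C_\Phi$ the Fourier multiplier with symbol $\Phi$, by $P_t$ multiplication by the characteristic function of $(0,t)$, and by $\tau_t$ the right shift. Let $\omega$ be the gauge invariant quasi-free state of the CAR algebra over $L^2((0,\infty),\C^N)$ with $\omega(a(f)a(g)^*)=\inpr{C_\Phi f}{g}$, where $a(f)$ is linear in $f$. Its GNS representation generates a type I factor, which we identify with $B(H)$. The Toeplitz CAR flow is given by $\alpha^\Phi_t(a(f))=a(\tau_tf)$. We write $E=\cE_\Phi$ for its product system.

Let $\fh_N=\C^N\oplus\C^N$, with the conjugation $\Gamma(x\oplus y)=\bar y\oplus\bar x$. The unitaries of $\fh_N$ commuting with $\Gamma$ are the matrices $Q$ of the introduction. They form a group $\mathrm O(\fh_N)$, isomorphic to the real orthogonal group in dimension $2N$. Both $\Gamma$ and $Q$ act pointwise on functions. We put $\cK_t=L^2((0,t),\fh_N)$ and $\psi(f\oplus g)=a(f)+a(\bar g)^*$. With $\tilde\Phi$ as in (\ref{double}), we have
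$$\omega(\psi(g)^*\psi(f))=\inpr{\Pi f}{g},\qquad \Pi=1-C_{\tilde\Phi},$$
and $\Pi$ is a basis projection of $L^2(\R,\fh_N)$.

\begin{lemma}\label{fields}
There are irreducible representations $\psi_t$ of the CAR over $\cK_t$ on $E(t)$, self-adjoint unitaries $R_t$, and density operators $\rho_t$ with the following properties.
\begin{itemize}
\item[(i)] The family $\{R_t\}$ is a continuous automorphism of $E$.
\item[(ii)] For $f\in\cK_s$ and $g\in\cK_t$,
\begin{equation}\label{product}
\begin{gathered}
R_s\psi_s(f)R_s=-\psi_s(f),\\
\psi_{s+t}(f+\tau_sg)=\psi_s(f)\otimes1+R_s\otimes\psi_t(g).
\end{gathered}
\end{equation}
\item[(iii)] In the representation $\psi_t$, the operator $\rho_t$ is the density of the restriction of $\omega$. It commutes with $R_t$, and the two partial traces of $\rho_{s+t}$ are $\rho_s$ and $\rho_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a self-adjoint unitary $R\in B(H)$ with $R\psi(f)R=-\psi(f)$. For $X\in E(t)$ and $f\in\cK_t$, set
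$$R_tX=RXR,\qquad \psi_t(f)X=i\psi(f)RX.$$
By \cite[Lemma 2.20,(i)]{IS}, the operators $i\psi(f)R$ with $f\in\cK_t$ satisfy the CAR and generate $\alpha^\Phi_t(B(H))'$. Thus $\psi_t$ is irreducible. The family $\{R_t\}$ is multiplicative. It is continuous because $R_t\otimes1$ is left multiplication by $R\alpha^\Phi_t(R)$. For $X\in E(s)$ and $Y\in E(t)$ we have $i\psi(\tau_sg)RXY=(RXR)(i\psi(g)RY)$, which gives (ii).

Let $\rho_t$ be the density of the normal state $\omega$ on $\alpha^\Phi_t(B(H))'$. An even product of the operators $i\psi(f)R$ equals the corresponding product of the $\psi(f)$, and $\omega$ vanishes on odd products of either kind. Part (iii) follows from this, (\ref{product}), and the shift invariance of $\omega$.
\end{proof}

We call $\{R_t\}$ the \textit{grading} of $E$.

\subsection{Local vacua}
Let $A_t=P_t\Pi P_t\in B(\cK_t)$, and let
$$\delta(t)=\tr(A_t-A_t^2)=\|(1-P_t)\Pi P_t\|_\HS^2.$$
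By \cite[Theorem 2.15 and Lemma 2.20,(ii)]{IS}, there is a measurable matrix function $\hat\Phi_0$ with $\int|x|\tr(|\hat\Phi_0(x)|^2)dx<\infty$ such that
$$\delta(t)=\frac1{2\pi^2}\int_\R\min\{|x|,t\}\tr(|\hat\Phi_0(x)|^2)dx.$$
Hence $\delta(t)$ decreases to $0$ as $t\to+0$. We will not need any rate for this convergence.

Fix $t_0\le1$ with $\delta(t_0)<1/4$. The notation introduced next is used only for $t\le t_0$. The number $1/2$ is not in the spectrum of $A_t$, and $\Gamma A_t\Gamma=1-A_t$. So the spectral projection $\Pi_t$ of $A_t$ for $(1/2,1]$ is a basis projection. Choose an orthonormal basis $\{u_i\}$ of $\Pi_t\cK_t$ with $A_tu_i=(1-\lambda_i)u_i$, and put $c_i^*=\psi_t(u_i)$. Then
\begin{equation}\label{traceclass}
\sum_i\lambda_i\le\delta(t),\qquad \|A_t-\Pi_t\|_{\tr}\le2\delta(t).
\end{equation}
The restriction of $\omega$ is the product state in which the $i$-th mode is occupied with probability $\lambda_i$. As $\sum\lambda_i<\infty$, it is normal in the Fock representation of $\Pi_t$. It is also normal in $\psi_t$, so these two irreducible representations are equivalent.

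We can thus regard $E(t)$ as the Fock space of $\Pi_t$. Let $\Omega_t$ be its vacuum, $\sN_t=\sum c_i^*c_i$ its number operator, $e_t$ the projection onto $\C\Omega_t$, and $q_t=1-e_t$. The vectors $c_{i_1}^*\cdots c_{i_n}^*\Omega_t$ with $i_1<\cdots<i_n$ are called \textit{basis vectors}. We have $R_t=\pm(-1)^{\sN_t}$. The operator $\rho_t$ is diagonal in this basis, and its product form gives, for $\kappa\geq1$,
\begin{gather}
\rho_t\ge(1-\delta(t))e_t,\qquad \|\rho_t-e_t\|_{\tr}\le2\delta(t),\qquad \tr(\rho_t\kappa^{\sN_t})\le e^{\kappa\delta(t)},\label{rho1}\\
q_t\rho_tq_t\le\sN_t\rho_t=\sum_i\frac{\lambda_i}{1-\lambda_i}c_i^*\rho_tc_i.\label{rho2}
\end{gather}

\section{A classification theorem}\label{classification}
Let $\Phi\in L^\infty(\R)\otimes M_N(\C)$ and $\Psi\in L^\infty(\R)\otimes M_{N'}(\C)$ be admissible symbols. Objects attached to $\Psi$ carry a prime. Our main result is the following.

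\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] The Toeplitz CAR flows $\alpha^\Phi$ and $\alpha^\Psi$ are cocycle conjugate.
\item[(ii)] We have $N=N'$, and there is $Q\in\mathrm O(\fh_N)$ such that
$$\int_\R\tr\big(|\tilde\Psi(p)-Q^*\tilde\Phi(p)Q|^2\big)dp<\infty.$$
\end{itemize}
\end{theorem}

We deduce it from a statement about individual isomorphisms, whose proof occupies Sections \ref{estimates} and \ref{gradings}.

\begin{theorem}\label{rigidity}
Let $\sigma:\cE_\Psi\to\cE_\Phi$ be an isomorphism. Then $N=N'$, and there are $Q\in\mathrm O(\fh_N)$ and a continuous automorphism $W$ of $\cE_\Phi$ with $R_tW_tR_t=W_t^*$ such that
$$\sigma_t\psi'_t(f)\sigma_t^*=W_t\psi_t(Qf)W_t^*,\qquad t>0,\ f\in\cK_t.$$
\end{theorem}

The next lemma is the self-dual version of \cite[Lemma 3.4]{IS}.

\begin{lemma}\label{local}
Let $N=N'$, $Q\in\mathrm O(\fh_N)$, and $0<t\le\min\{t_0,t_0'\}$. The representations $\psi'_t$ and $\psi_t\circ Q$ are unitarily equivalent if and only if $\Delta=\tilde\Psi-Q^*\tilde\Phi Q$ is square integrable.
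\end{lemma}

\begin{proof}
They are the Fock representations of $\Pi'_t$ and $Q^*\Pi_tQ$. By Theorem \ref{standard},(i) and (\ref{traceclass}), they are equivalent exactly when $P_tC_\Delta P_t$ is Hilbert-Schmidt. The operator $(1-P_t)C_\Delta P_t$ is always Hilbert-Schmidt, since $\delta(t)$ and $\delta'(t)$ are finite. Finally, Plancherel's theorem gives
$$\|C_\Delta P_t\|_\HS^2=\frac t{2\pi}\int_\R\tr(|\Delta(p)|^2)dp.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication from (i) to (ii) follows from Theorem \ref{rigidity} and Lemma \ref{local}.

For the converse we argue as in \cite[Theorem 3.3]{IS}. Let $a=\min\{t_0,t_0'\}$. Lemma \ref{local} gives an isomorphism of $B(E(a))$ onto $B(E'(a))$ taking $\psi_a(Qf)$ to $\psi'_a(f)$. By (\ref{product}), the algebra $B(E(t))\otimes1$ is generated by $\psi_a(\cK_t)$, and likewise for $E'$. Hence Theorem \ref{Liebscher} applies.
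\end{proof}

\begin{remark}
The automorphism $W$ cannot be dropped from Theorem \ref{rigidity}. When $\Phi$ is constant, the Weyl operators give automorphisms of $\cE_\Phi$ that do not commute with the grading. We do not determine which $W$ occur for a given type III flow, as this is not needed for the classification.
\end{remark}

\section{Estimates on short intervals}\label{estimates}
In this section we fix $\Phi$ and work in $E=\cE_\Phi$. For $\kappa\ge2$ and $X\in B(E(t))$, put
$$\|X\|_{(\kappa)}=\|X\kappa^{-\sN_t}\|.$$
Our aim is the following estimate.

\begin{theorem}\label{fourth}
Let $U$ be a continuous automorphism of $E$ with $R_tU_tR_t=U_t^*$, and let $S_t=(U_t-U_t^*)/2i$. Then $\|S_t^2\|_{(4)}=O(t^{4/5})$.
\end{theorem}

We first estimate $S_t$ on the vacuum. Then we estimate its matrix coefficients on a class of test vectors, and finally we convert these weak estimates into norm estimates.

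\subsection{Doubling an interval}
The space $E(2t)=E(t)\otimes E(t)$ is the Fock space of $\Pi_{2t}$. By (\ref{product}), it is also the Fock space of $\Pi^0=\Pi_t\oplus\Pi_t$, with vacuum $\Omega_t\otimes\Omega_t$ and number operator
$$\sN^0=\sN^1+\sN^2,\qquad \sN^1=\sN_t\otimes1,\quad \sN^2=1\otimes\sN_t.$$

\begin{lemma}\label{Bogoliubov}
For small $t$ there is a unitary $\sB_t$ on $E(2t)$ such that $\sB_t\sN^0\sB_t^*=\sN_{2t}$ and, for each $\kappa\ge2$,
$$\|\kappa^{\sN^k}(\sB_t-1)\kappa^{-\sN^0}\|=o(1),\qquad k=1,2.$$
\end{lemma}

\begin{proof}
We write operators on $\cK_{2t}=\cK_t\oplus\cK_t$ as $2\times2$ block matrices. Let $D=\Pi_{2t}-\Pi^0$. The operator $A_{2t}-A_t\oplus A_t$ is off-diagonal, with Hilbert-Schmidt norm at most $\sqrt{2\delta(t)}$. So (\ref{traceclass}) gives $\|D\|_\HS=o(1)$ and $\|D_{kk}\|_{\tr}=o(1)$.

Put $J=2\Pi_{2t}-1$, $J_0=2\Pi^0-1$, and
$$Z=\tfrac12\log(JJ_0)=\tfrac12\log(1+2DJ_0).$$
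Then $Z$ is skew-adjoint, commutes with $\Gamma$, and anticommutes with $J_0$. Therefore $e^ZJ_0e^{-Z}=e^{2Z}J_0=J$. Since $\|Z-DJ_0\|_{\tr}=O(\|D\|_\HS^2)$ and $J_0$ is block diagonal, we have
$$\epsilon:=\|Z\|_\HS+\|Z_{11}\|_{\tr}+\|Z_{22}\|_{\tr}=o(1).$$

For an orthonormal basis $\{w_i\}$ of $\Pi^0\cK_{2t}$, define on the finite particle vectors for $\sN^0$
$$L=\frac12\sum_{i,j}\inpr{Z\Gamma w_j}{w_i}\psi_{2t}(w_i)\psi_{2t}(w_j).$$
Then $[L-L^*,\psi_{2t}(f)]=\psi_{2t}(Zf)$. As usual (see \cite{Ara2}), the finite particle vectors are analytic for $L-L^*$, and the unitary $\sB_t=\exp(L-L^*)$ satisfies $\sB_t\psi_{2t}(f)\sB_t^*=\psi_{2t}(e^Zf)$. Hence $\sB_t\sN^0\sB_t^*=\sN_{2t}$.

Split $L=L_{11}+L_{22}+L_{12}$ according to the halves of $(0,2t)$ in which the two particles are created. The singular value decomposition gives $\|L_{kk}\|\le\|Z_{kk}\|_{\tr}$. It also gives $L_{12}=\sum_ls_l\psi_{2t}(x_l)\psi_{2t}(y_l)$, where $\sum s_l^2\le\|Z\|_\HS^2$ and $\{x_l\}$, $\{y_l\}$ are orthonormal families in the first and second summands of $\Pi^0\cK_{2t}$. Thus
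$$\|L_{12}^*\xi\|\le\sum_ls_l\|\psi_{2t}(y_l)^*\xi\|\le\|Z\|_\HS\|(\sN^2)^{1/2}\xi\|.$$
Consequently $L$ and $L^*$ have norm at most $\epsilon\sqrt{n+1}$ on the spectral subspace $\{\sN^2\le n\}$, and they map it into $\{\sN^2\le n+2\}$.

Let $T=\kappa^2L-\kappa^{-2}L^*$. On finite particle vectors,
$$\kappa^{\sN^1}(L-L^*)^m\kappa^{-\sN^0}=\kappa^{-\sN^2}T^m.$$
We estimate the adjoint of the right-hand side on each eigenspace of $\sN^2$. Using $(n+2m)^m\le m!\,e^{n+2m}$, we obtain
\begin{align*}
\sum_{m\ge1}\frac{\|\kappa^{-\sN^2}T^m\|}{m!}
&\le\sum_{n\ge0}\kappa^{-n}\sum_{m\ge1}\frac{(2\kappa^2\epsilon)^m(n+2m)^{m/2}}{m!}\\
&\le\sum_{n\ge0}\Big(\frac{\sqrt e}{\kappa}\Big)^n\sum_{m\ge1}\frac{(2e\kappa^2\epsilon)^m}{\sqrt{m!}}=o(1).
\end{align*}
The finite particle vectors form a core for $\kappa^{\sN^1}$, so this proves the assertion for $k=1$. The case $k=2$ is symmetric.
\end{proof}

Let $G_t\in B(E(t))$ be contractions with $\|[G_t,e_t]\|=o(1)$. We define maps from $B(E(t))$ to $B(E(2t))$ by
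\begin{equation}\label{maps}
\begin{gathered}
\cL_t(X)=X\otimes G_t+G_t\otimes X,\\
\cM^1_t(X)=\cL_t(q_tXq_t),\qquad \cM^2_t(X)=\cL_t(q_tX).
\end{gathered}
\end{equation}
Lemma \ref{Bogoliubov} shows that, uniformly in $X$,
\begin{equation}\label{error}
\|\cL_t(X)(\sB_t-1)\kappa^{-\sN^0}\|\le o(1)\|X\|_{(\kappa)}.
\end{equation}

\begin{lemma}\label{strong}
For $j=1,2$ and $\kappa\ge2$ we have, uniformly in $X$,
$$\|\cM^j_t(X)\|_{(\kappa)}\le(\sqrt j+o(1))\|X\|_{(\kappa)}.$$
\end{lemma}

\begin{proof}
Assume $\|X\|_{(\kappa)}=1$. Since $\kappa^{-\sN_{2t}}=\sB_t\kappa^{-\sN^0}\sB_t^*$, (\ref{error}) reduces us to estimating
$$\cM^j_t(X)\kappa^{-\sN^0}=X_j\otimes G_t\kappa^{-\sN_t}+G_t\kappa^{-\sN_t}\otimes X_j,$$
where $X_2=q_tX\kappa^{-\sN_t}$ and $X_1=X_2q_t$ are contractions. At a cost $o(1)$ we replace $G_t$ by $e_tG_te_t+q_tG_tq_t$. Then $G_t\kappa^{-\sN_t}$ is a contraction commuting with $e_t$, and it has norm at most $1/2$ on the range of $q_t$.

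Write a vector of $E(t)\otimes E(t)$ as $\xi=\xi_{00}+\xi_{10}+\xi_{01}+\xi_{11}$, with the index $0$ for the range of $e_t$ and $1$ for that of $q_t$. Its image $\eta$ has $\eta_{00}=0$. If $j=1$, then $\|\eta_{ab}\|\le\|\xi_{ab}\|$ for all $a,b$. If $j=2$, then
\begin{gather*}
\|\eta_{10}\|\le\|\xi_{00}+\xi_{10}\|,\qquad \|\eta_{01}\|\le\|\xi_{00}+\xi_{01}\|,\\
\|\eta_{11}\|\le\tfrac12\big(\|\xi_{01}+\xi_{11}\|+\|\xi_{10}+\xi_{11}\|\big),
\end{gather*}
and so $\|\eta\|^2\le2\|\xi\|^2$.
\end{proof}

The next lemma says that an automorphism almost fixes the local vacuum. Its proof is a law of large numbers.

\begin{lemma}\label{vacuum}
Every continuous automorphism $U$ of $E$ satisfies $\|[U_t,e_t]\|=O(t^{2/5})$.
\end{lemma}

\begin{proof}
For self-adjoint $X\in B(E(t))$, put $X^\circ=X-\inpr{X\Omega_t}{\Omega_t}1$ and
$$a(X)=\|X^\circ\Omega_t\|,\qquad b(X)=\|X^\circ\|_{(2)}.$$
Take $G_t=1$ in (\ref{maps}), and let $Y=\cL_t(X^\circ)$. We have $\|Y(\Omega_t\otimes\Omega_t)\|=\sqrt2a(X)$, and $\sB_t(\Omega_t\otimes\Omega_t)$ is a multiple of $\Omega_{2t}$. So (\ref{error}) gives
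$$a(Y)\le\|Y\Omega_{2t}\|\le\sqrt2a(X)+o(1)b(X).$$
Since $\|X^\circ-q_tX^\circ q_t\|=a(X)$, Lemma \ref{strong} gives
\begin{align*}
b(Y)&\le\|\cM^1_t(X^\circ)\|_{(2)}+2a(X)+\|Y\Omega_{2t}\|\\
&\le(1+o(1))b(X)+(2+\sqrt2)a(X).
\end{align*}
Now $2+101\sqrt2<150$. Hence there is $t_1>0$ such that, for $2t\le t_1$, passing from $X$ to $X\otimes1+1\otimes X$ multiplies $b+100a$ by at most $3/2$. Moreover $\tr(\rho_tU_t)=\tr(\rho_1(U_t\otimes1))\to1$. By (\ref{rho1}) we may therefore assume $|\inpr{U_t\Omega_t}{\Omega_t}|\ge1/2$ for $t\le t_1$.

Given $s\le t_1$, choose $\ell\geq0$ with $t=2^\ell s\in(t_1/2,t_1]$. For a self-adjoint contraction $X$ on $E(s)$, let $\Sigma(X)$ be the sum of its $2^\ell$ copies on $E(t)=E(s)^{\otimes2^\ell}$. Then $\|\Sigma(X)^\circ\|_{(2)}\le102(3/2)^\ell$. By (\ref{rho1}), the number $|\tr(\rho_t\Sigma(X)^\circ)|$ is at most twice this bound. Also $\tr(\rho_t\Sigma(X))=2^\ell\tr(\rho_sX)$. Thus, with an absolute constant $C$,
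$$\|(\Sigma(X)-2^\ell\tr(\rho_sX))\Omega_t\|\le C(3/2)^\ell.$$
Apply this also to $X'=U_s^*XU_s$. As $\Sigma(X')=U_t^*\Sigma(X)U_t$, we get
$$\|(\Sigma(X)-2^\ell\tr(\rho_sX'))U_t\Omega_t\|\le C(3/2)^\ell.$$
Computing $\inpr{\Sigma(X)U_t\Omega_t}{\Omega_t}$ from each of these two estimates, we find $|\tr(\rho_s(X-X'))|\le4C(3/4)^\ell$.

Since $3/4<2^{-2/5}$, it follows that $\|U_s\rho_sU_s^*-\rho_s\|_{\tr}=O(s^{2/5})$. The spectrum of $\rho_s$ lies in $[0,1/4]\cup[3/4,1]$, and $e_s$ is the spectral projection for the second interval. Integrating the resolvent over the circle $|z-1|=1/2$ gives the result.
\end{proof}

\subsection{Test vectors}
Let $\cH$ be an auxiliary Hilbert space. We let operators on $E(t)$ act on $E(t)\otimes\cH$ in the obvious way. For $\xi\in E(t)\otimes\cH$, let $\varrho(\xi)$ be the positive trace class operator on $E(t)$ with $\tr(\varrho(\xi)X)=\inpr{X\xi}{\xi}$. Regarding vectors as Hilbert-Schmidt operators and applying Douglas' factorization lemma \cite{D}, we see that $\varrho(\eta)\le\varrho(\xi)$ if and only if $\eta=(1\otimes T)\xi$ for a contraction $T$ between the auxiliary spaces.

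For a sequence $F=(f_i)$ in $\cK_t$ with $\|F\|^2:=\sum\|f_i\|^2<\infty$, put
$$\psi(F)\xi=\sum_i\psi_t(f_i)\xi\otimes\varepsilon_i\in E(t)\otimes\cH\otimes\ell^2,$$
where $\{\varepsilon_i\}$ is the standard basis of $\ell^2$. This map has norm at most $\|F\|$.

\begin{definition}
A \textit{test vector of degree $n$} for $E(t)$ is a vector of the form
$$\xi=(1\otimes T)\psi(F_1)\cdots\psi(F_n)\zeta,$$
where $\varrho(\zeta)\le\rho_t$, $\|F_j\|\le1$, and $T$ is a contraction between auxiliary spaces. For $X\in B(E(t))$, we denote by $[X]_{m,n}$ the supremum of $|\inpr{X\xi}{\eta}|$ over all $\cH$ and all test vectors $\xi,\eta\in E(t)\otimes\cH$ of degrees $m$ and $n$.
\end{definition}

Test vectors have norm at most $1$. For every contraction $G$ of $\cH$ we have $|\inpr{(X\otimes G)\xi}{\eta}|\le[X]_{m,n}$.

\begin{lemma}\label{test}
Let $\xi$ be a test vector of degree $n$ for $E(t)$, written as above.
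\begin{itemize}
\item[(i)] If $\|\eta\|\le1$, then $e_t\eta/2$ is a test vector of degree $0$. One half of any basis vector is a test vector.
\item[(ii)] We have $\xi=\xi'+\sqrt{2\delta(t)}\,\xi''$, with test vectors $\xi'$ and $\xi''$ of degrees $n$ and $n+1$. If $n=0$, then $\xi'=e_t\xi$. If $n=1$, then $\sN_t\xi'=\xi'$.
\item[(iii)] Let $I\subset(0,t)$ be an interval, and let $x_j=\|F_j|_I\|$. Include in the auxiliary space the tensor factors of $E(t)$ belonging to the complement of $I$. Then $\xi$ is a sum of $3^n$ terms of the form $(\prod_{j\in\Lambda}x_j)\eta$, where $\Lambda\subset\{1,\dots,n\}$ and $\eta$ is a test vector of degree $\#\Lambda$ for $E(|I|)$. Exactly one of the terms has $\#\Lambda=n$.
\item[(iv)] The norm $\|\kappa^{\sN_t}\xi\|$ is bounded by a constant depending only on $n$ and $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{rho1}), $\varrho(e_t\eta)\le e_t\le4\rho_t$. For the basis vectors, take $\zeta=\Omega_t/2$.

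(ii) Split $\zeta=e_t\zeta+q_t\zeta$. We have $\varrho(e_t\zeta)\le\rho_t$ and $\varrho(q_t\zeta)\le q_t\rho_tq_t$. Since $\sum\lambda_i/(1-\lambda_i)\le2\delta(t)$, (\ref{rho2}) shows that $\varrho(q_t\zeta)\le2\delta(t)\varrho(\psi(F)\zeta_0)$ for some $F$ with $\|F\|\le1$ and some $\zeta_0$ with $\varrho(\zeta_0)=\rho_t$. Hence $q_t\zeta$ is $\sqrt{2\delta(t)}$ times a test vector of degree $1$. Now apply $(1\otimes T)\psi(F_1)\cdots\psi(F_n)$ to both pieces.

(iii) Cut each $F_j$ into its parts to the left of $I$, in $I$, and to the right of $I$. By (\ref{product}), the three resulting operators act on $E(|I|)$ through $1$, $\psi(F_j|_I)$ and $R_{|I|}$ respectively, and by contractions on the auxiliary spaces. Expand the product and move all factors $R_{|I|}$ to the right, which only changes signs. By Lemma \ref{fields},(iii), the reduced densities of $\zeta$ and $R_{|I|}\zeta$ on $E(|I|)$ are dominated by $\rho_{|I|}$.

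(iv) Use (\ref{rho1}) and $\|\kappa^{\sN_t}\psi_t(f)\kappa^{-\sN_t}\|\le2\kappa\|f\|$.
\end{proof}

Let $U$ and $S_t$ be as in Theorem \ref{fourth}, and put $G_t=(U_t+U_t^*)/2$. Then $G_t$ and $S_t$ are commuting self-adjoint contractions, $S_t$ anticommutes with $R_t$, and
\begin{equation}\label{sine}
S_{s+t}=S_s\otimes G_t+G_s\otimes S_t.
\end{equation}
In particular $e_tS_te_t=0$, so Lemma \ref{vacuum} yields
\begin{equation}\label{Svac}
\|S_te_t\|=O(t^{2/5}),\qquad \|[G_t,e_t]\|=o(1).
\end{equation}

\begin{lemma}\label{weak}
For all $m$ and $n$, we have $[S_t]_{m,n}=O(t^{2/5})$.
\end{lemma}

\begin{proof}
Put $b_d(t)=\sup\{[S_s]_{m,n};\ s\le t,\ m+n\le d\}$, which is at most $1$. Let $d\ge3$, and let $\xi$ and $\eta$ be test vectors for $E(s)$, $s\le t$, whose degrees add up to $d$. Denote by $F_1,\dots,F_d$ the sequences occurring in the two vectors together. Divide $(0,s)$ into two intervals $I_1$ and $I_2$ so that the numbers $x_{jk}=\|F_j|_{I_k}\|$ satisfy $x_{11},x_{12}\le2^{-1/2}$. Since $x_{j1}^2+x_{j2}^2\le1$ for every $j$, we get
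$$\sum_{k=1}^2\prod_{j=1}^dx_{jk}\le2^{-1/2}\sum_{k=1}^2x_{2k}x_{3k}\le2^{-1/2}.$$
We apply Lemma \ref{test},(iii) with $I=I_k$ to the $k$-th term of (\ref{sine}). This gives
$$|\inpr{S_s\xi}{\eta}|\le2^{-1/2}b_d(t)+2\cdot3^db_{d-1}(t).$$
Taking the supremum and absorbing the first term, we obtain
\begin{equation}\label{descent}
b_d(t)\le7\cdot3^db_{d-1}(t),\qquad d\ge3.
\end{equation}

Suppose next that the degrees add up to at most $2$. Take $\xi'$ and $\eta'$ from Lemma \ref{test},(ii). Then $\inpr{S_s\xi}{\eta}$ differs from $\inpr{S_s\xi'}{\eta'}$ by at most $2\sqrt{2\delta(t)}\,b_3(t)$. If one of the degrees is $0$, then $|\inpr{S_s\xi'}{\eta'}|\le\|S_se_s\|$. If both degrees are $1$, then $\inpr{S_s\xi'}{\eta'}=0$, because $S_s$ reverses parity. Hence
$$b_2(t)\le O(t^{2/5})+o(1)b_3(t).$$
Together with (\ref{descent}), this gives first $b_2(t)=O(t^{2/5})$, and then the same for each $b_d(t)$.
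\end{proof}

\subsection{From matrix coefficients to norms}
In the next lemma, the contractions defining $\cM^j_t$ are arbitrary, subject to the condition stated before (\ref{maps}).

\begin{lemma}\label{upgrade}
Let $j\in\{1,2\}$, $\kappa\ge2$, and $2^\beta>\sqrt j$. Suppose that operators $X_t\in B(E(t))$ satisfy
\begin{itemize}
\item[(a)] $[X_t]_{m,n}=O(t^\beta)$ for all $m$ and $n$,
\item[(b)] $X_{2t}=\cM^j_t(X_t)+Y_t$, with $\|Y_t\|_{(\kappa)}=O(t^\beta)$.
\end{itemize}
Then $\|X_t\|_{(\kappa)}=O(t^\beta)$.
\end{lemma}

\begin{proof}
Fix $r$ with $\sqrt j<r<2^\beta$, and $\epsilon>0$ with $\sqrt j(1+2\epsilon)^2\le r$. For $d\ge1$, put $K=(3^d+2)/\epsilon$, taking $\epsilon$ small enough that $K\geq1$, and define
$$[X]_d=\max_{m,n\le d}K^{-m-n}[X]_{m,n}.$$
We claim that $\cM^j_t$ is bounded for these seminorms whenever $2t\le t_0$, and that its bound is at most $r$ once $K\sqrt{2\delta(t)}\le\epsilon$.

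For $\xi\in E(t)\otimes E(t)\otimes\cH$ and $k=1,2$, let $|\xi|_k$ be the infimum of $\sum|z_i|K^{n_i}$ over all finite decompositions $\xi=\sum z_i\xi_i$, where $z_i\in\C$ and $\xi_i$ is a test vector of degree $n_i\le d$ for the $k$-th copy of $E(t)$. Let $q^k$ denote $q_t$ acting on that copy. Then
\begin{align*}
|\inpr{\cM^1_t(X)\xi}{\eta}|&\le[X]_d\sum_k|q^k\xi|_k|q^k\eta|_k,\\
|\inpr{\cM^2_t(X)\xi}{\eta}|&\le[X]_d\sum_k|\xi|_k|q^k\eta|_k.
\end{align*}
Let $\xi$ be a test vector of degree $n\le d$ for $E(2t)$. If $n\ge1$, let $x_k$ be the norm of the restriction of $F_1$ to the $k$-th half of $(0,2t)$, so that $x_1^2+x_2^2\le1$. By Lemma \ref{test},(i),(iii), both $|\xi|_k$ and $|q^k\xi|_k$ are at most
$$K^nx_k+3^dK^{n-1}+2\le K^n(x_k+\epsilon).$$
If $n=0$, Lemma \ref{test},(ii),(iii) give $|\xi|_k\le1$ and $|q^k\xi|_k\le K\sqrt{2\delta(t)}$. This proves boundedness. When $K\sqrt{2\delta(t)}\le\epsilon$, we have in both cases
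$$|\xi|_k\le(1+\epsilon)K^n,\qquad \Big(\sum_k|q^k\xi|_k^2\Big)^{1/2}\le(1+2\epsilon)K^n.$$
The claim now follows from the Cauchy--Schwarz inequality.

Let $\cM^{(\ell)}=\cM^j_{t/2}\cM^j_{t/4}\cdots\cM^j_{t/2^\ell}$, with $\cM^{(0)}$ the identity. Iterating (b) gives
$$X_t=\sum_{i=0}^{\ell-1}\cM^{(i)}(Y_{t/2^{i+1}})+\cM^{(\ell)}(X_{t/2^\ell}).$$
By Lemma \ref{strong} and $r<2^\beta$, for all sufficiently small $t$ the sum has $\|\cdot\|_{(\kappa)}$-norm at most $Ct^\beta$, with $C$ independent of $t$ and $\ell$. Fix such a $t$. For each $d$, the claim and (a) bound the seminorm $[\,\cdot\,]_d$ of the last term by $C_{d,t}\,r^\ell2^{-\beta\ell}$, which tends to $0$ as $\ell\to\infty$. By Lemma \ref{test},(i), we conclude that
$$|\inpr{X_t\xi}{\eta}|\le Ct^\beta\|\kappa^{\sN_t}\xi\|\|\eta\|$$
for all finite linear combinations $\xi,\eta$ of basis vectors. This proves the lemma.
\end{proof}

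\begin{proof}[Proof of Theorem \ref{fourth}]
Use $G_t=(U_t+U_t^*)/2$ in (\ref{maps}). By (\ref{sine}),
$$S_{2t}=\cM^1_t(S_t)+\cL_t(S_t-q_tS_tq_t),$$
and the last term has norm $O(t^{2/5})$ by (\ref{Svac}). Lemmas \ref{weak} and \ref{upgrade} therefore give
\begin{equation}\label{Sstrong}
\|S_t\|_{(2)}=O(t^{2/5}).
\end{equation}

Next use $G_t^2$ in place of $G_t$ in (\ref{maps}). Squaring (\ref{sine}), we get $S_{2t}^2=\cM^2_t(S_t^2)+Y_t$, where
$$Y_t=e_tS_t^2\otimes G_t^2+G_t^2\otimes e_tS_t^2+2G_tS_t\otimes G_tS_t.$$
From (\ref{Svac}) and (\ref{Sstrong}) we have $\|Y_t2^{-\sN^0}\|=O(t^{4/5})$. The inequality $\|2^{\sN^0}\xi\|^2\le\|4^{\sN^1}\xi\|\|4^{\sN^2}\xi\|$ and Lemma \ref{Bogoliubov} show that $\|2^{\sN^0}4^{-\sN_{2t}}\|=O(1)$. Thus $\|Y_t\|_{(4)}=O(t^{4/5})$.

Finally, $|\inpr{S_t^2\xi}{\eta}|\le\|S_t\xi\|\|S_t\eta\|$, so (\ref{Sstrong}) and Lemma \ref{test},(iv) give $[S_t^2]_{m,n}=O(t^{4/5})$. Since $2^{4/5}>\sqrt2$, Lemma \ref{upgrade} applies with $j=2$ and $\kappa=4$.
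\end{proof}

\section{Uniqueness of the grading}\label{gradings}
We now prove Theorem \ref{rigidity}. The first step is to extract a root of an automorphism reversed by the grading.

\begin{lemma}\label{root}
Let $U$ be a continuous automorphism of $E$ with $R_tU_tR_t=U_t^*$. Then there is a continuous automorphism $W$ such that
$$W_tU_t=U_tW_t,\qquad W_t^4=U_t^2,\qquad R_tW_tR_t=W_t^*.$$
\end{lemma}

\begin{proof}
For an interval $I\subset(0,t_0)$, let $U_I$ and $S_I$ be the copies of $U_{|I|}$ and $S_{|I|}$ acting on the corresponding tensor factor of $E(t_0)$. The $U_I$ generate an abelian von Neumann algebra. Enumerate the basis vectors of $E(t_0)$ as $\xi_1,\xi_2,\dots$. Theorem \ref{fourth} and Lemma \ref{test} give constants $C_l$ with
$$\|S_I^2\xi_l\|\le C_l|I|^{4/5}\quad\text{for all }I.$$
Choose $w_l>0$ with $\sum w_l=1$ and $\sum w_lC_l^2<\infty$. Then $\mu=\sum w_l\inpr{\,\cdot\,\xi_l}{\xi_l}$ is a faithful normal state. We identify the abelian algebra with the $L^\infty$-space of a probability space, on which $\mu$ is the expectation.

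The process $z_t=U_{(0,t)}^2$, with $z_0=1$, takes values in $\T$. It satisfies $|z_t-z_s|=2|S_{(s,t)}|$ for $s<t$, whence
$$\mu(|z_t-z_s|^4)\le C|t-s|^{8/5}.$$
By Kolmogorov's continuity criterion \cite[Theorem 3.23]{K}, it has a version with continuous paths. Write this version as $e^{i\Theta_t}$, where $\Theta_t$ is real, has continuous paths, and $\Theta_0=0$.

Define a Borel function on $\T$ by $\phi(e^{ix})=e^{ix/4}$ for $|x|<\pi$ and $\phi(-1)=1$. Divide an interval $(s,t)\subset(0,t_0)$ into $m$ equal intervals $I_1,\dots,I_m$. By uniform continuity of the paths,
\begin{equation}\label{rootlimit}
\lim_{m\to\infty}\prod_{k=1}^m\phi(U_{I_k}^2)=e^{i(\Theta_t-\Theta_s)/4}
\end{equation}
almost everywhere, and hence strongly. It follows that, for $r\le t_0$, the operators $\phi(U_{r/m}^2)^{\otimes m}$ converge strongly to a unitary $W_r$ on $E(r)$. The right-hand side of (\ref{rootlimit}) is the copy of $W_{t-s}$ belonging to $(s,t)$. Therefore $W_{s+t}=W_s\otimes W_t$ for $s+t\le t_0$, the operators $W_t$ and $U_t$ commute, $W_t^4=U_t^2$, and $W_t\otimes1\to1$ strongly. Since $\phi(\bar z)=\overline{\phi(z)}$, we also have $R_tW_tR_t=W_t^*$.

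The family extends uniquely to a multiplicative family for all $t>0$, and these relations persist.
\end{proof}

The remaining steps use a simple averaging argument.

\begin{lemma}\label{averaging}
Let $V$ be an automorphism of $E$. Suppose that $Y_t\in B(E(t))$ satisfy $\|Y_t\|=O(t)$ and $Y_{s+t}=Y_s\otimes1+V_s\otimes Y_t$.
\begin{itemize}
\item[(i)] If $e_tY_te_t=0$ for all small $t$, then $Y_t=0$ for all $t$.
\item[(ii)] If $V=1$, then every $Y_t$ is a scalar.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider $t\le t_0$. Divide $(0,t)$ into $m$ equal intervals, and let $q^k$ be $q_{t/m}$ acting on the $k$-th factor. Let $\xi$ and $\eta$ be basis vectors of $E(t)$. In Lemma \ref{test},(iii), the numbers $x_j$ tend to $0$ uniformly as $|I|\to0$. Together with Lemma \ref{test},(ii), this gives
$$\lim_{m\to\infty}\max_k(\|q^k\xi\|+\|q^k\eta\|)=0.$$
We have
$$Y_t=\sum_{k=1}^mV_{t/m}^{\otimes(k-1)}\otimes Y_{t/m}\otimes1.$$
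In case (i), the $k$-th term contributes at most $\|Y_{t/m}\|(\|q^k\xi\|+\|q^k\eta\|)$ to $|\inpr{Y_t\xi}{\eta}|$. Letting $m\to\infty$ gives $Y_t=0$.

In case (ii), first subtract $y_m=\inpr{Y_{t/m}\Omega_{t/m}}{\Omega_{t/m}}$ from $Y_{t/m}$. The same estimate shows that $\inpr{(Y_t-my_m)\xi}{\eta}\to0$ for all basis vectors. So $Y_t$ is a scalar.
\end{proof}

For $v\in\fh_N$, we write $\psi_t(v)$ for the field of the constant function $v$ on $(0,t)$. Its norm is at most $\sqrt t\|v\|$.

\begin{lemma}\label{graded}
For each $t>0$, let $\psi'_t$ be an irreducible representation on $E(t)$ of the CAR over $L^2((0,t),\fh_{N'})$. Assume that these representations satisfy (\ref{product}) with the grading $\{R_t\}$ of $E$. Then $N=N'$, and there is $Q\in\mathrm O(\fh_N)$ with $\psi'_t(f)=\psi_t(Qf)$ for all $t$ and $f$.
\end{lemma}

\begin{proof}
For $v\in\fh_N$ and $v'\in\fh_{N'}$, put $Y_t=\{\psi'_t(v'),\psi_t(v)^*\}$. By (\ref{product}), we have $Y_{s+t}=Y_s\otimes1+1\otimes Y_t$, and $\|Y_t\|\le2t\|v\|\|v'\|$. By Lemma \ref{averaging},(ii), $Y_t$ is a scalar. It is additive in $t$ and locally bounded, so $Y_t=t\inpr{Qv'}{v}$ for a linear map $Q:\fh_{N'}\to\fh_N$.

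Using (\ref{product}) again, we get
$$\{\psi'_t(f),\psi_t(g)^*\}=\inpr{Qf}{g}1$$
for step functions, and then for all $f$ and $g$ by continuity. Thus $X=\psi'_t(f)-\psi_t(Qf)$ anticommutes with every $\psi_t(g)$, and $R_tX$ is a scalar. As $X$ also anticommutes with $R_t$, it is zero.

The CAR now show that $Q$ is an isometry intertwining the conjugations. If $v\ne0$ were orthogonal to its range, then $R_t\psi_t(v)$ would be a non-scalar operator commuting with $\psi'_t$. Hence $Q$ is onto.
\end{proof}

\begin{lemma}\label{commuting}
Identify $\cE_\Psi$ with $E=\cE_\Phi$ by an isomorphism. If $R_t$ and $R'_t$ commute for all $t$, then $R_t=R'_t$.
\end{lemma}

\begin{proof}
The representations $R'_t\psi_t(\cdot)R'_t$ satisfy the hypothesis of Lemma \ref{graded}. The same holds with the roles of $\Phi$ and $\Psi$ exchanged. So there are involutions $Q\in\mathrm O(\fh_N)$ and $Q'\in\mathrm O(\fh_{N'})$ with
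$$R'_t\psi_t(f)R'_t=\psi_t(Qf),\qquad R_t\psi'_t(g)R_t=\psi'_t(Q'g).$$
Let $\fh'_\pm=\ker(Q'\mp1)$ and $V_t=R_tR'_t$. We will show that $Q=-1$.

Suppose $Qv=v$. For $v'\in\fh'_+$, put $Y_t=[\psi_t(v),\psi'_t(v')]$. The operator $\psi_t(v)$ commutes with $R'_t$, and $\psi'_t(v')$ commutes with $R_t$. Hence (\ref{product}) gives
$$Y_{s+t}=Y_s\otimes1+V_s\otimes Y_t.$$
Moreover $Y_t$ anticommutes with $R_t$, so $e_tY_te_t=0$. Lemma \ref{averaging},(i) shows that $Y_t=0$. For $0<s<t$, it follows that
$$[\psi_t(v),\psi'_s(v')\otimes1]=Y_s\otimes1+[R_s,\psi'_s(v')]\otimes\psi_{t-s}(v)=0.$$
The functions $\chi_{(0,s)}v'$ are total in $L^2((0,t),\fh'_+)$. Therefore $\psi_t(v)$ commutes with $\psi'_t(L^2((0,t),\fh'_+))''$.

On the other hand, $V_t$ commutes with $R'_t$ and with $\psi'_t(L^2((0,t),\fh'_-))$. For $t\le t_0'$, the representation $\psi'_t$ is a Fock representation with parity operator $\pm R'_t$. So Theorem \ref{standard},(ii) gives $V_t\in\psi'_t(L^2((0,t),\fh'_+))''$. Thus $V_t$ commutes with $\psi_t(v)$. But $V_t\psi_t(v)V_t=-\psi_t(v)$, and so $v=0$.

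We have proved that $Q=-1$. Hence $V_t$ commutes with $\psi_t$, and $V_t=\pm1$. Finally, $V_t=V_{t/2}\otimes V_{t/2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Identify $\cE_\Psi$ with $E$ by means of $\sigma$. By Lemma \ref{fields},(i), the family $U_t=R'_tR_t$ is a continuous automorphism, and $R_tU_tR_t=U_t^*$. Take $W$ from Lemma \ref{root}, and put $V_t=U_tW_t^{-2}$. Then $V_t^2=1$ and $R_tV_tR_t=V_t^*=V_t$. Moreover,
$$R'_t=U_tR_t=V_tW_t^2R_t=W_t(V_tR_t)W_t^*.$$
So $W_t^*R'_tW_t$ commutes with $R_t$. Lemma \ref{commuting}, applied to the isomorphism $\{W_t^*\sigma_t\}$, gives $W_t^*R'_tW_t=R_t$. The representations $W_t^*\psi'_t(\cdot)W_t$ now satisfy the hypothesis of Lemma \ref{graded}, which finishes the proof.
\end{proof}

\section{Examples}\label{examples}
For symbols of the form used by Powers, Theorem \ref{main} reduces to a scalar condition. For a real even measurable function $\theta$, let
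$$\Phi_\theta(p)=\frac12\begin{pmatrix}1&e^{i\theta(p)}\\ e^{-i\theta(p)}&1\end{pmatrix}.$$
By \cite[Theorem 2.15]{IS}, this symbol is admissible whenever $\theta$ is differentiable and $\int_0^\infty|\theta'(p)|^2p\,dp<\infty$.

\begin{corollary}\label{Powers}
Suppose that $\Phi_{\theta_1}$ and $\Phi_{\theta_2}$ are admissible. The corresponding Toeplitz CAR flows are cocycle conjugate if and only if, for some $\lambda\in\T$ and one choice of sign,
$$\int_\R\big|e^{i\theta_2(p)}-\lambda e^{\pm i\theta_1(p)}\big|^2dp<\infty.$$
\end{corollary}

\begin{proof}
Conjugating $\Phi_\theta$ by a constant diagonal unitary multiplies $e^{i\theta}$ by an arbitrary $\lambda\in\T$. Conjugating by the flip changes the sign of $\theta$. So the condition is sufficient, with $Q$ of the form $u\oplus\bar u$.

For necessity, let $z_k=e^{i\theta_k}$. We have $\tilde\Phi_{\theta_k}(p)=\frac12+\iota(z_k(p))$, where
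$$\iota(z)=\frac12\begin{pmatrix}0&z\\ \bar z&0\end{pmatrix}\oplus\frac12\begin{pmatrix}0&-\bar z\\ -z&0\end{pmatrix}$$
is a real linear isometry of $\C$ into the self-adjoint matrices with the Hilbert-Schmidt norm. Take $Q$ from Theorem \ref{main}, with $\Phi=\Phi_{\theta_1}$ and $\Psi=\Phi_{\theta_2}$. Let $T=\iota^*\circ\Ad Q^*\circ\iota$, a real linear contraction of $\C$. Then
$$\|Q^*\iota(z_1)Q-\iota(z_2)\|_\HS^2=|Tz_1-z_2|^2+\big(|z_1|^2-|Tz_1|^2\big),$$
and both non-negative terms on the right are integrable. Write $T=T_0|T|$ with $T_0$ orthogonal. Since $(1-|T|)^2\le1-|T|^2$, we have $|T_0z_1-Tz_1|^2\le|z_1|^2-|Tz_1|^2$. Hence $T_0z_1-z_2\in L^2(\R)$. Finally, $T_0$ is either a rotation or a reflection.
\end{proof}

\begin{example}
Let $\theta_{c,\nu}(p)=c(1+p^2)^{-\nu}$, with $c>0$ and $0<\nu\le1/4$. The corresponding flows are of type III by \cite[Theorem 3.2]{IS}, and distinct pairs $(c,\nu)$ give flows that are not cocycle conjugate. Indeed, these functions vanish at infinity, so Corollary \ref{Powers} forces $\lambda=1$ and $\theta_{c_2,\nu_2}\mp\theta_{c_1,\nu_1}\in L^2(\R)$. The case $c=1$ is \cite[Theorem 5.3,(iii)]{IS}. The conditions of \cite[Theorem 5.1]{IS} hold for these symbols exactly when the parameter $\mu$ there exceeds $1-4\nu$, so they do not detect $c$.
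\end{example}

\begin{example}
Let $\theta$ be smooth and even, with $\theta(p)=c\log\log|p|$ for large $|p|$, where $c>0$. These symbols are admissible and have no limit at infinity. For $b\ne0$ and $\lambda\in\T$, the function $e^{ib\log\log|p|}-\lambda$ is not square integrable near infinity. Hence different values of $c$ give type III flows that are not cocycle conjugate.
\end{example}

\begin{example}
Let $\alpha^\Phi$ be of type III, and let $0_k$ be the zero matrix of size $k$. The symbols $\Phi\oplus0_k$, $k=0,1,2,\dots$, give type III flows in distinct cocycle conjugacy classes, since the matrix size is an invariant. On the other hand, $\Phi\oplus0$ and $\Phi\oplus1$ give cocycle conjugate flows: take for $Q$ the matrix exchanging the last coordinates of the two summands of $\fh_{N+1}$. The traces of these two symbols differ by $1$ everywhere. Thus Theorem \ref{main} would be false if $Q$ were restricted to matrices of the form $u\oplus\bar u$.
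\end{example}

\end{document}
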